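\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\fg}{\mathfrak g}\newcommand{\fp}{\mathfrak p}\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}\newcommand{\fe}{\mathfrak e}\newcommand{\ff}{\mathfrak f}
\newcommand{\ft}{\mathfrak t}\newcommand{\fz}{\mathfrak z}\newcommand{\fc}{\mathfrak c}
\newcommand{\fr}{\mathfrak r}\newcommand{\fs}{\mathfrak s}\newcommand{\fk}{\mathfrak k}
\newcommand{\fb}{\mathfrak b}\newcommand{\fa}{\mathfrak a}\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\bg}{\mathbf g}\newcommand{\bM}{\mathbf M}\newcommand{\bP}{\mathbf P}
\newcommand{\PP}{\mathbb P}\newcommand{\EE}{\mathbb E}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}\newcommand{\cL}{\mathcal L}\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Proj}{Proj}\DeclareMathOperator{\Lie}{Lie}
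\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}\DeclareMathOperator{\tr}{tr}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\begin{document}

\title{Endotrivial Modules for Restricted Lie Algebras and Degree Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the endotrivial modules of an arbitrary finite-dimensional restricted Lie algebra $(\fg,[p])$ over an algebraically closed field of characteristic $p\ge5$. Up to projective summands they are the syzygies of one-dimensional modules, unless $\fg$ belongs to an explicit family of central extensions of $\fsl(2)$. For that family we also determine the group of endotrivial modules. Outside it, the projectivized nullcone has connected hyperplane sections and Picard rank at most one, and the degree function of every module of constant $j$-rank is constant.
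\end{abstract}

\maketitle

\section*{Introduction}

Let $(\fg,[p])$ be a restricted Lie algebra over an algebraically closed field $k$ of characteristic $p>0$, with restricted enveloping algebra $U_0(\fg)$ and nullcone $V(\fg):=\{x\in\fg\ ;\ x^{[p]}=0\}$. A $U_0(\fg)$-module $M$ is \emph{endotrivial} if $M\otimes_kM^*$ is the direct sum of $k$ and a projective module. The stable isomorphism classes of these modules form an abelian group $T(\fg)$, the Picard group of the stable module category. It contains the syzygies $\Omega^nk_\lambda$, where $\lambda$ runs through the group $X(\fg)$ of characters of $U_0(\fg)$.

Dade \cite{Da} proved that every endotrivial module for an abelian $p$-group is stably a syzygy of $k$. The classification for arbitrary $p$-groups is due to Carlson and Th\'evenaz \cite{CT1,CT2}; here the rank of the group is governed by the connected components of the poset of elementary abelian subgroups of rank $\ge2$. Carlson and Nakano \cite{CN1,CN2} began the corresponding study of finite group schemes. They treated Frobenius kernels of parabolic subgroups and their unipotent radicals, and asked whether the group is always finitely generated. Benson and Carlson \cite{BC} extended Dade's theorem to nilpotent restricted Lie algebras for $p\ge5$.

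In \cite{CF1}, Chang and Farnsteiner studied the Lie-theoretic counterpart of the above poset, the variety $\EE(2,\fg)$ of two-dimensional elementary abelian subalgebras. They showed that the degree functions of modules of constant $j$-rank are constant on $\EE(2,\fg)$ if $p\ge5$ and the nullcone of the center does not have dimension one. They also found non-constant degree functions for a central extension $\fsl(2)_s$ of $\fsl(2)$. In the sequel \cite{CF2} they classified the endotrivial modules of supersolvable Lie algebras for $p\ge3$.

We solve the classification problem for all restricted Lie algebras when $p\ge5$. Let $\ft(\fg)$ be the largest toral ideal of $\fg$, which is central, and put $\bar\fg:=\fg/\ft(\fg)$. A restricted Lie algebra is \emph{nil-cyclic} if it is spanned by the $p$-powers of one $p$-nilpotent element. We call $\fg$ \emph{exceptional}
\begin{itemize}
\item \emph{of the first kind}, if $\bar\fg\cong\fsl(2)$;
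\item \emph{of the second kind}, if $\bar\fg=\fsl(2)\oplus\fz$ as an ordinary Lie algebra, the center $\fz\ne(0)$ is nil-cyclic, and $V(\bar\fg)$ is the union of two distinct planes.
\end{itemize}
The smallest algebra of the second kind is $\fsl(2)_s$.

\begin{ThmA}
Let $(\fg,[p])$ be a restricted Lie algebra with $V(\fg)\ne\{0\}$, and suppose that $p\ge5$. If $\fg$ is not exceptional, then every endotrivial $U_0(\fg)$-module is the direct sum of some $\Omega^nk_\lambda$ and a projective module. We have
\[
T(\fg)\cong X(\fg)\oplus\begin{cases}
\ZZ/2&\text{if }\dim V(\fg)=1,\\
\ZZ\oplus\ZZ/2&\text{if $\fg$ is exceptional of the first kind},\\
\ZZ\oplus\ZZ&\text{if $\fg$ is exceptional of the second kind},\\
\ZZ&\text{in all other cases.}
\end{cases}
\]
\end{ThmA}

This covers the Lie algebras of all algebraic groups, and the $p$-envelopes of all simple Lie algebras, whether graded or not. The proof does not use the classification of simple Lie algebras. It uses only Premet's characterization \cite{Pr} of Lie algebras without sandwich elements.

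Theorem A has consequences for the geometry of the nullcone. The first assertion below strengthens Carlson's connectedness theorem \cite{Ca1}, and the last one gives the final form of \cite[Theorem B]{CF1}.

\begin{ThmB}
Suppose that $p\ge5$ and $\dim V(\fg)\ge2$.
\begin{enumerate}
\item If $\fg$ is not exceptional, then every hyperplane section of $\PP(V(\fg))$ is connected.
\item If $\fg$ is not exceptional, then $\Pic(\PP(V(\fg)))\otimes\ZZ[1/p]\cong\ZZ[1/p]$.
\item The degree functions of all modules of constant $j$-rank $(1\le j\le p-1)$ are constant on $\EE(2,\fg)$ if and only if $\fg$ is not exceptional of the second kind.
\end{enumerate}
\end{ThmB}

We prove Theorem A by induction on $\dim_k\fg$. Lie algebras with a non-zero abelian ideal are treated in Section \ref{S:Ideal}. There we follow \cite{BC,CF2} in studying the image of the integral of the ideal. The necessary connectedness statement is supplied by the inductive hypothesis itself.

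The main new step is in Section \ref{S:Filt}. It concerns a subalgebra $\fp$ that is not an ideal, such as the normalizer of the line spanned by a sandwich element. Suppose that $M|_\fp=k\oplus P$ with $P$ projective. Although $P$ is not a $\fg$-module, it is one to high order with respect to a filtration, and this suffices to attach a support to it. The support avoids $\fp$ and is stable under the exponentials of the sandwich element, which forces it to be empty. The use of sandwich elements and their exponentials in this area goes back to \cite{CF1}.

We do not settle the case $p=3$, where neither Premet's theorem nor the estimate in Proposition \ref{Sw} is available. For $p=2$ there are further endotrivial modules even for nilpotent Lie algebras, see \cite{BC}.

\emph{From now on $p\ge5$. Lie algebras over $k$ and their modules are finite-dimensional, apart from the Rees constructions of Section \ref{S:Filt}.}

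\section{Endotrivial modules and rank varieties}

\subsection{Preliminaries}
We write $M\simeq N$ if the $U_0(\fg)$-modules $M$ and $N$ are isomorphic up to projective summands. We call $\fg$ \emph{standard} if every endotrivial module satisfies $M\simeq\Omega^nk_\lambda$ for some $n\in\ZZ$ and $\lambda\in X(\fg)$. Tori are trivially standard. For every other $\fg$ we have $V(\fg)\neq\{0\}$, and an endotrivial module has exactly one non-projective indecomposable summand. We use the following known facts.

\begin{enumerate}
\item[(F1)] A module $M$ is projective if and only if its rank variety $\{[x]\in\PP(V(\fg))\ ;\ M|_{kx}\text{ is not free}\}$ is empty. A partition of the rank variety into two closed sets comes from a direct decomposition of $M$. Every $\chi\in\fg^*$ defines a class in $H^2(\fg,k):=\Ext^2_{U_0(\fg)}(k,k)$, whose restriction to $kx\subseteq V(\fg)$ vanishes exactly when $\chi(x)=0$. See \cite{Ca1,FPa1,FPa2}.
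\item[(F2)] A module $M$ is endotrivial if and only if either $M|_{kx}\simeq k$ for all $x\in V(\fg)\smallsetminus\{0\}$, or $M|_{kx}\simeq\Omega k$ for all such $x$, see \cite[(5.6)]{CFP}. In the first case we call $M$ \emph{even}. One of $M$ and $\Omega M$ is even.
\item[(F3)] Elementary abelian Lie algebras are standard. This is Dade's theorem \cite{Da}, since the criterion (F2) does not involve the comultiplication.
\item[(F4)] There are only finitely many endotrivial modules of a given dimension, up to isomorphism, see \cite[(2.4)]{CN2}.
\end{enumerate}

Let $G_\fg$ be the identity component of the automorphism group of $(\fg,[p])$.

\begin{Lem}\label{Stab}
Let $M$ be endotrivial.
\begin{enumerate}
\item For every $\phi\in G_\fg$ there is $\gamma\in\GL(M)$ with $\gamma(xu)=\phi(x)\gamma(u)$ for all $x\in\fg$ and $u\in M$.
\item If $\fg$ is graded by a cocharacter of $G_\fg$, then $M$ admits a compatible grading after the degrees of $\fg$ are multiplied by a positive integer.
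\end{enumerate}
\end{Lem}

\begin{proof}
The pairs $(\phi,\gamma)$ as in (1) form an algebraic group. Its image in $G_\fg$ is closed, and has finite index by (F4). This proves (1). A surjection of algebraic groups maps maximal tori onto maximal tori, which gives (2).
\end{proof}

Let $M$ be even and endotrivial. By (F2), the spaces $\ker x_M/\im x_M^{p-1}$ are the fibers of a line bundle $\cL_M$ on $\PP(V(\fg))$. For $\fe\in\EE(2,\fg)$, (F3) provides a unique even integer $s_M(\fe)$ with $M|_\fe\simeq\Omega^{s_M(\fe)}k$.

\begin{Lem}\label{LC}
The bundle $\cL_M$ has degree $-ps_M(\fe)/2$ on the line $\PP(\fe)$. In particular, $s_M$ is locally constant on $\EE(2,\fg)$.
\end{Lem}

\begin{proof}
The formation of $\cL_M$ commutes with restriction and ignores projective summands, and $\cL_{\Omega^{2n}k}\cong\cO(-np)$ by \cite[\S3]{BP}. The degree of a line bundle is locally constant in a family of lines.
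\end{proof}

\begin{Lem}\label{Tor}
Inflation embeds $T(\bar\fg)$ into $T(\fg)$, and $T(\fg)$ is generated by $T(\bar\fg)$ and $X(\fg)$. Hence $\fg$ is standard whenever $\bar\fg$ is.
\end{Lem}

\begin{proof}
The algebra $U_0(\bar\fg)$ is a direct factor of $U_0(\fg)$, so inflation preserves projectives and syzygies. Let $M$ be indecomposable, even and endotrivial. The central torus $\ft(\fg)$ acts on $M$ by a character. As $\dim_kM\equiv1\bmod p$, this character is the restriction of $\mu:x\mapsto\tr(x_M)$, and $\mu\in X(\fg)$. Thus $M\otimes_kk_{-\mu}$ is an endotrivial $U_0(\bar\fg)$-module.
\end{proof}

\subsection{Classes of degree two}
For $\zeta\in H^2(\fg,k)$ we put $Z(\zeta):=\{[x]\in\PP(V(\fg))\ ;\ \zeta|_{kx}=0\}$. We regard the empty set as connected. The module in part (1) of the next lemma is Carlson's \cite{Ca2}.

\begin{Lem}\label{Two}
Suppose that $Z(\zeta)$ is the disjoint union of non-empty closed sets $Y_1$ and $Y_2$.
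\begin{enumerate}
\item The map $\zeta:\Omega^2k\to k$ factors as $\Omega^2k\xrightarrow{\alpha}N\xrightarrow{\beta}k$, where $N$ is even and endotrivial. Over $kx$, the map $\alpha$ is a stable isomorphism for $[x]\notin Y_1$, and $\beta$ is a stable isomorphism for $[x]\notin Y_2$.
\item The algebra $\fg$ is not standard.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) As $\PP(V(\fg))$ is connected by (F1), we have $\zeta\ne0$. The rank variety of $\ker\zeta$ is $Z(\zeta)$. Hence $\ker\zeta=L_1\oplus L_2$, where $L_i$ has rank variety $Y_i$. Put $N:=\Omega^2k/L_1$. Then $\alpha$ and $\beta$ are surjections with kernels $L_1$ and $L_2$. The assertions follow from (F2).

(2) Choose $[x_i]\in Y_i$. Since $\beta\alpha=\zeta$, the map $\alpha$ is stably zero at $x_1$, and $\beta$ is stably zero at $x_2$. Suppose that $N\simeq\Omega^ak_\lambda$, so that $a$ is even. By (F1) there is a class $\sigma\in H^2(\fg,k)$ that vanishes at neither $x_i$. If $a\le0$, then $\beta\sigma^{-a/2}$ is a map $k_\lambda\to k$ that is non-zero at $x_1$ and stably zero at $x_2$. This is impossible for a map between one-dimensional modules. If $a\ge2$, then $\alpha\sigma^{(a-2)/2}$ gives a map $k\to k_\lambda$ with the same defect.
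\end{proof}

\section{Lie algebras with abelian ideals}\label{S:Ideal}

\subsection{Unipotent ideals}
For a unipotent Lie algebra $\fn$, let $N_\fn$ be a generator of the socle of the local algebra $U_0(\fn)$.

\begin{Lem}\label{Id1}
Let $\fn\ne(0)$ be a unipotent $p$-ideal of $\fg$. Let $M$ be a module such that $M|_{\fn+kx}\simeq k$ for every $x\in\fg$ with $x^{[p]}\in\fn$. Then $M\simeq k_\lambda$ for some $\lambda\in X(\fg)$.
\end{Lem}

\begin{proof}
We have $[\fg,N_\fn]\subseteq kN_\fn$, so there is an exact sequence
\[(0)\to N_\fn M\to M^\fn\to k_\lambda\to(0)\]
of $U_0(\fg/\fn)$-modules. Let $x^{[p]}\in\fn$ and $\fu:=\fn+kx$, and write $M|_\fu=k\oplus F$ with $F$ free. Then $N_\fn M=F^\fn$ is free over $\fu/\fn$. By (F1), $N_\fn M$ is projective over $\fg/\fn$, so the sequence splits. We obtain a submodule $kv\cong k_\lambda$ of $M$ with $v\notin N_\fn M$.

For each $\fu$ as above, $v$ is $\fu$-invariant and does not lie in $F$. Hence $M/kv\cong F$ is free over $\fu$. These subalgebras cover $V(\fg)$, so $M/kv$ is projective.
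\end{proof}

\begin{Lem}\label{Id2}
Let $kz\ne(0)$ be an ideal of $\fg$ with $z^{[p]}=0$, and let $M$ be even and endotrivial. If $s_M(\fe)=0$ for every $\fe\in\EE(2,\fg)$ containing $z$, then $M\simeq k_\lambda$ for some $\lambda\in X(\fg)$.
\end{Lem}

\begin{proof}
Let $x\notin kz$ satisfy $x^{[p]}\in kz$, and put $\fu:=kx+kz$. As $\ad x$ is nilpotent, $\fu$ is abelian. If $x^{[p]}=0$, then $M|_\fu\simeq k$ by assumption. Otherwise $U_0(\fu)\cong k[X]/(X^{p^2})$, and $z$ is a non-zero multiple of $X^p$. Inspection of the Jordan blocks of $X$ shows that $M|_{kz}\simeq k$ implies $M|_\fu\simeq k$. Now apply Lemma \ref{Id1}.
\end{proof}

\subsection{Exceptional Lie algebras}
An exceptional Lie algebra is not solvable. It has no elementary abelian ideal of dimension $\ge2$, because such an ideal would embed into the nil-cyclic center of $\bar\fg$. We shall use both facts without further comment.

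The ordinary cohomology of $\fsl(2)$ with trivial coefficients vanishes in degrees $1$ and $2$. By the K\"unneth formula, a Lie algebra that arises from $\fsl(2)$ through successive central extensions is therefore the direct sum of $\fsl(2)$ and a nilpotent ideal.

\begin{Prop}\label{Exc}
If $\fg$ is exceptional, then $T(\fg)=X(\fg)\oplus T(\bar\fg)$. For the first kind, $T(\bar\fg)\cong\ZZ\oplus\ZZ/2$. For the second kind, restriction to the two planes of $V(\bar\fg)$ induces an isomorphism
\[T(\bar\fg)\cong\{(a,b)\in\ZZ^2\ ;\ a\equiv b\bmod 2\}.\]
\end{Prop}

\begin{proof}
Since $X(\bar\fg)=(0)$, the first assertion follows from Lemma \ref{Tor}. The group $T(\fsl(2))$ is generated by $\Omega k$ and the simple module of dimension $p-1$, which has order two, see \cite{CN1} and \cite[\S5]{CN2}.

For the second kind, write $V(\bar\fg)=\fe\cup\ff$ and $V(\fz)=kz$. Both planes contain the central element $z$, so they are elementary abelian. An endotrivial module restricts to $\Omega^ak$ on $\fe$ and to $\Omega^bk$ on $\ff$. Restriction to $kz$ gives $a\equiv b\bmod2$. The map $M\mapsto(a,b)$ is injective by Lemma \ref{Id2}.

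Let $\zeta\in H^2(\bar\fg,k)$ be defined by a linear form that does not vanish on $z$. Then $Z(\zeta)$ consists of two points $Y_1\subseteq\PP(\fe)$ and $Y_2\subseteq\PP(\ff)$. By (F1), the module $N$ of Lemma \ref{Two} is sent to $(0,2)$. As $\Omega k$ is sent to $(1,1)$, the map is surjective.
\end{proof}

\begin{Prop}\label{Ab}
Suppose that all non-exceptional restricted Lie algebras of dimension $<\dim_k\fg$ are standard. If $\fg$ is not exceptional and has a non-zero abelian ideal, then $\fg$ is standard.
\end{Prop}

\begin{proof}
By Lemma \ref{Tor} we may assume that $\ft(\fg)=(0)$. Then $\fg$ has a non-zero elementary abelian ideal. Indeed, either the center is non-zero and unipotent, or it is zero and every abelian ideal is elementary abelian. Let $\fn$ be a minimal such ideal, and let $M$ be even and endotrivial.

Suppose first that $\dim_k\fn\ge2$. Then $\fg$ is not unipotent. After replacing $M$ by a syzygy, we have $M|_\fn\simeq k$. If $x^{[p]}\in\fn$, then $\fu:=\fn+kx$ is a proper unipotent subalgebra, so $M|_\fu\simeq\Omega^ak$ for some $a$. Restriction to $\fn$ gives $a=0$, and Lemma \ref{Id1} applies.

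Now let $\fn=kz$. The centralizer $\fc$ of $z$ is a $p$-ideal containing $V(\fg)$. Let $\zeta\in H^2(\fc/kz,k)$ be the class of the extension $\fc\to\fc/kz$, cf.\ \cite{Ho}. The set $Y:=Z(\zeta)$ is the image of $V(\fg)\smallsetminus kz$ in $\PP(\fc/kz)$. It thus parametrizes the elements of $\EE(2,\fg)$ that contain $z$. If $Y$ is connected, then $s_M$ is constant on these planes by Lemma \ref{LC}, and Lemma \ref{Id2} applies to an even syzygy of $M$.

We finish by showing that $\fg$ is exceptional if $Y$ is disconnected. In that case $\fc/kz$ is not standard by Lemma \ref{Two}, so it is exceptional. Hence $\fc=\fs\oplus\fr$, where $\fs\cong\fsl(2)$ and $\fr$ is a nilpotent $p$-ideal. A toral element of $\fr$ is central in the ideal $\fc$, hence central in $\fg$, hence zero. So $\fr$ is unipotent. It follows that $\fr/kz$ is nil-cyclic or zero, and thus that $\fr$ is abelian. If $V(\fr)$ contained an element $z'\notin kz$, then $Y$ would be a cone with vertex $[z']$, and so would be connected. Therefore $\fr$ is nil-cyclic.

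Let $x\mapsto x^p$ be the $p$-map of $\fsl(2)$. There is a $p$-semilinear map $\psi:\fs\to\fr$ such that
\[(x+r)^{[p]}=x^p+\psi(x)+r^{[p]}\qquad(x\in\fs,\ r\in\fr).\]
Projection to $\PP(\fs)$ maps $Y$ homeomorphically onto the intersection of the conic $x^p=0$ with the linear subspace $\psi^{-1}(\fr^{[p]})$, which has codimension $\le1$. As $Y$ is disconnected, the codimension is $1$ and $Y$ consists of two points. So $V(\fc)$ is the union of two planes, and some $\psi(x)$ generates $\fr$.

The ideal $\fs=[\fc,\fc]$ of $\fg$ has only inner derivations, so $\fg=\fs\oplus C_\fg(\fs)$. The centralizer $C_\fg(\fs)$ commutes with $\psi(x)=x^{[p]}-x^p$, hence with all of $\fr$. Thus $z$ is central, and $\fg=\fc$ is exceptional of the second kind.
\end{proof}

\section{Filtered Lie algebras}\label{S:Filt}

In this section $\fg$ carries a finite filtration
\[\fg=\fg_{(-1)}\supsetneq\fg_{(0)}\supseteq\fg_{(1)}\supseteq\cdots\supseteq(0),\qquad[\fg_{(i)},\fg_{(j)}]\subseteq\fg_{(i+j)},\quad\fg_{(i)}^{[p]}\subseteq\fg_{(pi)},\]
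where $\fg_{(i)}:=\fg$ for $i<0$. We put $\fg_i:=\fg_{(i)}/\fg_{(i+1)}$ and
\[\fp:=\fg_{(0)},\qquad\fn:=\fg_{(1)},\qquad m:=\dim_k\fg_{-1},\qquad D:=(p-1)\sum_{i>0}i\dim_k\fg_i.\]
The ideal $\fn$ of $\fp$ is unipotent, and the last non-zero term of the induced filtration of $U_0(\fn)$ is $U_0(\fn)_{(D)}=kN_\fn$. We make two assumptions.
\begin{enumerate}
\item[(H1)] $2D>(m+5)p-2m$. In particular, $D>p$.
\item[(H2)] There are an injective linear map $\delta:\fg_{-1}\to\fg_1$ and automorphisms $\phi_s\in G_\fg$ $(s\in k)$ such that $\phi_s-\id$ maps $\fg_{(i)}$ into $\fg_{(i+2)}$ for all $i\ge-1$ and induces $s\delta$ on $\fg_{-1}$.
\end{enumerate}
We fix an endotrivial $U_0(\fg)$-module $M$ with a decomposition $M|_\fp=kv\oplus P$, where $P$ is projective. Our aim is to show that $M$ has a one-dimensional direct summand.

\subsection{Rees modules}
Put $P_{(j)}:=U_0(\fn)_{(j)}P$, with $P_{(j)}:=P$ for $j\le0$. Define $M_{(j)}:=kv\oplus P_{(j)}$ for $j\le D$, and $M_{(j)}:=(0)$ for $j>D$. Since $\fn v=(0)$, we have
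\[P_{(j)}=U_0(\fn)_{(j)}M\quad(j\ge1),\qquad M_{(D)}=M^\fn.\]

This filtration is compatible with that of $\fg$. For $\fp$ this is clear. Let $x\in\fg$. Then $\fn xv\subseteq kv\cap\fn M=(0)$, so $xv\in M_{(D)}$. Moreover $[x,U_0(\fn)_{(j)}]\subseteq U_0(\fn)_{(j-1)}U_0(\fp)$, which gives
\[(\ast)\qquad xP_{(j)}\subseteq P_{(j-1)}\qquad(j\ge1).\]

The Rees algebra $\bg:=\bigoplus_{i\in\ZZ}\fg_{(i)}t^{-i}$ is a restricted Lie algebra over $k[t]$, free of finite rank, with $\bg/t\bg=\gr\fg$. We grade it by \emph{weights}, giving $t$ the weight $-1$. Put $A:=k[t]/(t^D)$ and
\[\bM:=A\otimes_{k[t]}\bigoplus_{j}M_{(j)}t^{-j},\qquad\bP:=A\otimes_{k[t]}\bigoplus_jP_{(j)}t^{-j},\qquad\mathbf v:=vt^{-D}.\]
Then $\bM=A\mathbf v\oplus\bP$ is a graded $U_0(\bg)$-module, and both summands are free over $A$. The $\phi_s$ extend to graded automorphisms of $\bg$. Let $\mu(x)$ be the coefficient of $v$ in $xv$.

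\begin{Lem}\label{Rees}
\begin{enumerate}
\item $\bP$ is a $U_0(\bg)$-submodule of $\bM$.
\item For every $s\in k$ there is a graded $A$-linear automorphism $\gamma_s$ of $\bP$ with $\gamma_s(xu)=\phi_s(x)\gamma_s(u)$ for $x\in\bg$ and $u\in\bP$.
\item We have $\mu\in X(\fg)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The subalgebra $\fp$ preserves $P$. By $(\ast)$, a $v$-component can only arise when $xt$, with $x\in\fg$, is applied to $ut^e$, with $u\in P$ and $e\ge0$. That component is a multiple of $vt^{e+1}=t^{D+e+1}\mathbf v=0$.

(2) Choose $\gamma_s\in\GL(M)$ as in Lemma \ref{Stab}. It preserves $M^\fn$ and all $U_0(\fn)_{(j)}M$, so it acts on $\bM$. For $u\in P$ and $e\ge0$, the $v$-component of $\gamma_s(ut^e)$ is a multiple of $t^{D+e}\mathbf v=0$. Hence $\gamma_s$ preserves $\bP$, and so does its inverse.

(3) The element $xt$ acts on $\bM/\bP\cong A$ by $\mu(x)t$. Consequently $\mu([x,y])t^2=0=(\mu(x)^p-\mu(x^{[p]}))t^p$ in $A$. Since $D>p$, both coefficients vanish.
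\end{proof}

\subsection{A vanishing theorem}
We consider objects that have both a cohomological degree and a weight. Let $S:=k[\sigma_1,\ldots,\sigma_m]$, where each $\sigma_i$ has degree $2$ and weight $p$, and put $S_A:=S\otimes_kA$. In the next lemma all maps and homotopies are homogeneous and $S_A$-linear.

\begin{Lem}\label{Model}
There is a differential graded $S_A$-module $\mathbf F=S_A\otimes_kE$ with the following properties.
\begin{enumerate}
\item $H^*(\mathbf F)\cong\Ext^*_{U_0(\bg)}(k[t],\bP)$.
\item $E=\bigoplus_{j=0}^mE^j$ is finite-dimensional, and $E^j$ has degree $j$ and weight $D+j$.
\item There are chain maps $\theta_1,\ldots,\theta_m$ of degree $2$ and weight $-p$, and homotopy equivalences $\Phi_s$ $(s\in k)$ of degree and weight $0$, such that $\Phi_s\theta_i$ is homotopic to $(\theta_i-s^pt^{2p}\sigma_i)\Phi_s$.
\end{enumerate}
\end{Lem}

\begin{proof}
Choose a homogeneous $k[t]$-basis $b_1,\ldots,b_d$ of $\bg$ such that $b_1,\ldots,b_m$ are the basis elements of weight $-1$ and $b_{m+i}$ reduces to $\delta(b_i)$ modulo $t$ for $i\le m$. The elements $z_i:=b_i^p-b_i^{[p]}$ form a central regular sequence in the enveloping algebra $U$ of $\bg$ over $k[t]$, with quotient $U_0(\bg)$. Let $\cK:=U\otimes\bigwedge(\xi_1,\ldots,\xi_d)$ be the Koszul algebra with $\partial\xi_i=z_i$, and let $B$ be the bar resolution of $k[t]$ over $\cK$. Let $R:=k[t][\sigma_1,\ldots,\sigma_d]$, where $\sigma_i$ is the variable of degree $2$ dual to $z_i$. Using graded homomorphisms, we form the differential graded $R$-module
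\[C:=R\otimes_{k[t]}\Hom_U(B,\bP),\qquad\partial_C:=1\otimes\partial_B^*+\sum_{i=1}^d\sigma_i\otimes\xi_i^*.\]
It computes $\Ext^*_{U_0(\bg)}(k[t],\bP)$. If only some of the $\sigma_i$ are retained, it computes $\Ext$ over the quotient of $U$ by the corresponding $z_i$. This is the standard construction of \cite[\S\S2--3]{AB}, which needs only a central regular sequence; compare \cite{NP}.

The automorphism $\phi_s$ acts on $U$, on the $k[t]$-span of the $z_i$, and hence on $\cK$, $B$ and $R$. Together with $\gamma_s$ it induces an automorphism $\Phi_s$ of $C$ that is semilinear over $R$. The map $b\mapsto b^p-b^{[p]}$ is $p$-semilinear, so (H2) shows that the action on $R$ is given by
\[\sigma_i\mapsto\sigma_i,\qquad\sigma_{m+i}\mapsto\sigma_{m+i}-s^pt^{2p}\sigma_i\qquad(1\le i\le m).\]
Thus (3) holds for $C$, with $\theta_i$ being multiplication by $\sigma_{m+i}$.

As a graded $S_A$-module, $C\cong S_A\otimes_k\bar C$, where $\bar C:=C/(t,\sigma_1,\ldots,\sigma_m)C$ lives in non-negative degrees. Put $E:=H^*(\bar C)$ and choose a contraction of $\bar C$ onto $E$. The difference $\partial_C-1\otimes\partial_{\bar C}$ takes values in $(t,\sigma_1,\ldots,\sigma_m)C$. Since $t$ is nilpotent and the $\sigma_i$ have positive degree, the series in the homological perturbation lemma are finite on each element. We obtain a differential on $\mathbf F:=S_A\otimes_kE$ and an $S_A$-linear homotopy equivalence between $\mathbf F$ and $C$. This gives (1) and (3).

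It remains to determine $E$. We have $E=\Ext^*_\Lambda(k,\gr P)$, where $\Lambda$ is the quotient of $U(\gr\fg)$ by the elements $y^p-y^{[p]}$ with $y\in\gr\fp$. As a right $U_0(\gr\fp)$-module, $\Lambda$ is the tensor product of the symmetric algebra of $\fg_{-1}$ and $U_0(\gr\fp)$. The relative Koszul complex with terms
\[\Lambda\otimes_{U_0(\gr\fp)}\textstyle\bigwedge^j(\gr\fg/\gr\fp)\qquad(0\le j\le m)\]
is therefore a resolution of $k$. The module $P$ is free over $\fn$, and $P/\fn P$ is projective over $\fg_0$. Hence $\gr P\cong U_0(\gr\fp)\otimes_{U_0(\fg_0)}P/\fn P$ is projective, and so injective, over $U_0(\gr\fp)$. Its $\gr\fn$-invariants form its component of weight $D$. It follows that $E^j$ is a subquotient of
\[\Hom_{\gr\fp}\bigl(\textstyle\bigwedge^j(\gr\fg/\gr\fp),\gr P\bigr)\subseteq\bigwedge^j(\fg_{-1})^*\otimes_k(\gr P)_D,\]
because $\gr\fn$ acts trivially on $\gr\fg/\gr\fp$. This proves (2).
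\end{proof}

\begin{Prop}\label{Van}
The component of weight $D$ of $\Ext^1_{U_0(\bg)}(k[t],\bP)$ is zero.
\end{Prop}

\begin{proof}
We proceed in three steps.

\emph{Step 1: the model lifts from $A$ to $k[t]$.} Consider an $S[t]$-linear endomorphism of $S[t]\otimes_kE$ of degree $r$ and weight $-w$. Its matrix entry from $E^j$ to $E^{j'}$ is $t^e$ times a form of degree $l$ in the $\sigma_i$, where
\[j+r=j'+2l,\qquad j-w=j'+pl-e.\]
Hence $e=w+r+l(p-2)$ and $2l\le m+r$. If $r\le3$ and $w\le p$, then (H1) yields
\[e\le p+3+\tfrac12(m+3)(p-2)=\tfrac12(m+5)p-m<D.\]
So reduction modulo $t^D$ is bijective on endomorphisms of such degrees and weights.

The differential of $\mathbf F$, the maps $\theta_i$ and $\Phi_s$, their homotopy inverses and the homotopies of Lemma \ref{Model} all lie in this range. So do the identities that relate them. The extreme case is $[\partial,\theta_i]=0$, with $r=3$ and $w=p$. All these maps and identities therefore lift to $S[t]\otimes_kE$.

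We now set $t=1$ and obtain a differential graded $S$-module $F=S\otimes_kE$. Its cohomology $H$ is a finitely generated graded $S$-module. It carries $S$-linear operators $\theta_i$, and each $\theta_i$ is conjugate under $S$-linear automorphisms to $\theta_i-s^p\sigma_i$ for every $s\in k$.

\emph{Step 2: we have $H^n=(0)$ for $n>0$.} Let $\mathfrak m$ be a maximal ideal of $S$ with $H/\mathfrak mH\ne(0)$, and let $a_i\in k$ be the value of $\sigma_i$ at $\mathfrak m$. The eigenvalues of $\theta_i$ on $H/\mathfrak mH$ form a non-empty finite set that is invariant under translation by $ka_i$. Hence $a_i=0$ for all $i$. So $H$ is supported at the origin and is finite-dimensional.

Suppose that $H\ne(0)$, and let $n$ be its top degree. The long exact sequence for multiplication by $\sigma_1$ shows that the cohomology of $F/\sigma_1F$ has top degree $n+1$. Repeating this, we find that the cohomology of $F/(\sigma_1,\ldots,\sigma_m)F=E$ has top degree $n+m$. As $E$ lives in degrees $\le m$, we obtain $n\le0$.

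\emph{Step 3: comparison in weight $D$.} In degrees $0$, $1$ and $2$, the component of weight $D$ of $\mathbf F$ is
\[E^0\longrightarrow tE^1\longrightarrow t^2E^2\oplus\bigoplus_{i=1}^mt^p\sigma_iE^0.\]
Since $p<D$, this complex is isomorphic to $F^0\to F^1\to F^2$. Its middle cohomology is $H^1=(0)$.
\end{proof}

\subsection{The splitting criterion}

\begin{Thm}\label{Split}
Suppose that $\fg$ has a filtration satisfying {\rm(H1)} and {\rm(H2)}. If $\fg_{(0)}$ is standard, then $\fg$ is standard.
\end{Thm}

\begin{proof}
Let $M$ be endotrivial. After passing to a syzygy, we have $M|_\fp=kv\oplus P$ with $P$ projective. By Lemma \ref{Rees}(3) we may tensor with $k_{-\mu}$ and assume that $\mu=0$. Then $\bg$ acts trivially on $\bM/\bP=A\mathbf v$.

The obstruction to lifting $\mathbf v$ to an invariant of $\bM$ lies in the component of weight $D$ of $\Ext^1_{U_0(\bg)}(k[t],\bP)$. By Proposition \ref{Van} there is thus $u\in P_{(D)}$ such that $(v+u)t^{-D}$ is invariant in $\bM$. For $x\in\fg$, applying $xt$ gives $x(v+u)\in M_{(2D-1)}=(0)$. So $v+u$ is a $\fg$-invariant vector of $M$.

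The same argument applies to $M^*=kv^*\oplus P^*$, whose character $\mu$ is also zero. It provides a $\fg$-invariant linear form $v^*+u^*$ with $u^*\in N_\fn P^*$. The form $u^*$ vanishes on $v$ and on $u\in\fn M$, so $(v^*+u^*)(v+u)=1$. Hence $k$ is a direct summand of the endotrivial module $M$, and $M\simeq k$.
\end{proof}

\section{Semisimple Lie algebras}

In Sections \ref{S:Sw} and \ref{S:Cl} we assume that $\fg\ne(0)$ has no non-zero abelian ideal, and that all non-exceptional restricted Lie algebras of smaller dimension are standard. Since $\fg$ is centerless, each of its automorphisms respects the $p$-map. Recall that $c\in\fg$ is a \emph{sandwich element} if $(\ad c)^2=0$.

\subsection{Lie algebras with sandwich elements}\label{S:Sw}
The filtration in the next proof refines the one used in \cite[(2.3.2)]{CF1}.

\begin{Prop}\label{Sw}
If $\fg$ contains a sandwich element $c\ne0$, then $\fg$ is standard.
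\end{Prop}

\begin{proof}
Put
\[\fg_{(0)}:=\{x\in\fg\ ;\ [c,x]\in kc\},\quad\fg_{(1)}:=kc+[c,\fg],\quad\fg_{(2)}:=kc,\quad\fg_{(3)}:=(0).\]
The Leibniz rule for $(\ad c)^2=0$ gives $[[c,x],[c,y]]=0$ for all $x,y\in\fg$. Hence $\fg_{(1)}$ is abelian and $[\fg,\fg_{(1)}]\subseteq\ker\ad c\subseteq\fg_{(0)}$. The $p$-subalgebra $\fg_{(0)}$ normalizes $kc$, and therefore normalizes $\fg_{(1)}$. So we have a filtration of Lie algebras. For $y\in\fg_{(1)}$ it yields $(\ad y)^4=0$, so $y^{[p]}$ is central and thus zero.

The map $\ad c$ induces an isomorphism $\delta:\fg_{-1}\to\fg_1$. As $kc$ is not an ideal, $m=\dim_k\fg_{-1}\ge1$. The automorphisms $\phi_s:=\id+s\ad c$ satisfy (H2). We have $D=(p-1)(m+2)$, so that
\[2D-(m+5)p+2m=(m-1)p-4.\]
Suppose that $m\ge2$. Then (H1) holds. The proper subalgebra $\fg_{(0)}$ has the elementary abelian ideal $\fg_{(1)}$ of dimension $m+1$. It is therefore not exceptional, hence standard, and Theorem \ref{Split} applies.

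Now suppose that $m=1$. Let $\fk$ be the largest ideal of $\fg$ contained in $\fg_{(0)}$. The action of $\fg$ on $\Hom_{U_0(\fg_{(0)})}(U_0(\fg),k)\cong k[X]/(X^p)$ embeds $\fg/\fk$ as a transitive subalgebra of the Witt algebra $W(1)=\bigoplus_{i=-1}^{p-2}ke_i$, where $e_i:=X^{i+1}\partial$. The associated graded subalgebra contains $e_{-1}$. If its dimension exceeds $3$, it contains $e_2$ and equals $W(1)$. So either $\dim_k\fg/\fk\le3$ or $\fg/\fk\cong W(1)$.

Since $\fk$ normalizes $kc$, the ideal $I:=C_\fg([\fk,\fk])$ contains $c$. The ideal $I\cap\fk$ is solvable, hence zero. Thus $I$ embeds into $\fg/\fk$ as a non-solvable ideal. It is not $\fsl(2)$, which has no non-zero sandwich element. Consequently $I\cong W(1)$ and $\fg=W(1)\oplus\fk$.

We now replace the filtration by
\[\fg_{(0)}:=\fk\oplus\sum_{j\ge0}ke_j,\qquad\fg_{(i)}:=\sum_{j\ge i}ke_j\quad(i\ge1).\]
Here $m=1$ and $D=\frac12(p-1)^2(p-2)>3p-1$, so (H1) holds. The automorphisms induced by $X\mapsto X+sX^3$, extended by the identity on $\fk$, satisfy (H2) with $\delta(e_{-1})=\pm3e_1$. The subalgebra $\fg_{(0)}$ has the elementary abelian ideal $ke_{p-3}\oplus ke_{p-2}$, so it is standard. Theorem \ref{Split} applies again.
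\end{proof}

\subsection{Almost classical Lie algebras}\label{S:Cl}
The remaining case is settled by considering extreme weights, in the spirit of the injectivity criterion of Cline, Parshall and Scott \cite{CPS}.

\begin{Prop}\label{Cl}
If $\fg\not\cong\fsl(2)$ has no non-zero sandwich element, then $\fg$ is standard.
\end{Prop}

\begin{proof}
By Premet's theorem \cite{Pr}, $\fg$ lies between a direct sum of classical simple Lie algebras and its derivation algebra; see also \cite[(1.2.2), (1.2.3)]{CF1}. Thus there is a semisimple group $G$ of adjoint type with
\[[\Lie(G),\Lie(G)]\subseteq\fg\subseteq\Lie(G).\]
It has rank $\ge2$, and it acts on $\fg$ through $G_\fg$. We have a triangular decomposition $\fg=\fu^-\oplus\ft\oplus\fu^+$, where $\ft$ is a torus. We grade $\fg$ by a regular dominant cocharacter.

Let $M$ be endotrivial. As $\fu^+$ is standard, we may assume that $M|_{\fu^+}\simeq k$, and also that $M$ is indecomposable. By Lemma \ref{Stab}, $M$ may be taken to be graded, and $M|_\fa\simeq k$ for every $p$-subalgebra $\fa$ that is $G$-conjugate to a subalgebra of $\fu^+$. If $\fa\ne(0)$ is moreover graded, then $M|_\fa$ is the direct sum of a graded free module and a trivial module in some degree $d(\fa)$. This degree does not change when we pass to a non-zero graded $p$-subalgebra of $\fa$.

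Let $\alpha\ne\beta$ be simple roots. The plane $\fe:=ke_\alpha\oplus ke_{-\beta}$ is elementary abelian, and the reflection $s_\beta$ carries it into $\fu^+$. Hence
\[d(\fu^+)=d(ke_\alpha)=d(\fe)=d(ke_{-\beta})=d(\fu^-).\]
We shift the grading of $M$ so that this number is $0$.

Suppose that the top degree $n$ of $M$ is positive, and let $0\ne w\in M_n$ be a weight vector for $\ft$. It is killed by $\fu^+$ and lies in the free summand of $M|_{\fu^+}$. So $w=N_{\fu^+}w'$ for a weight vector $w'$. Put $\fb:=\ft\oplus\fu^+$. Then $U_0(\fb)w'$ is a projective $U_0(\fb)$-module containing $w$. The canonical map
\[\iota:Z:=U_0(\fg)\otimes_{U_0(\fb)}kw\longrightarrow M\]
therefore factors through a projective module.

The vector $w$ also lies in the free summand of $M|_{\fu^-}$, and $w\notin\fu^-M$. Thus $N_{\fu^-}w\ne0$. As $Z$ is free of rank one over $U_0(\fu^-)$, the map $\iota$ is injective. Projective modules are injective, so $\iota$ extends to the injective hull of $Z$, and the extension is again injective. Hence $M$ has a non-zero projective summand, a contradiction.

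By symmetry, $M$ has no negative degrees either. So $\fu^+$ acts trivially on $M$, and $\dim_kM=1$.
\end{proof}

\subsection{Proof of Theorem A}
We show by induction on $\dim_k\fg$ that every non-exceptional $\fg$ is standard. If $\fg$ has a non-zero abelian ideal, this is Proposition \ref{Ab}. Otherwise it is Proposition \ref{Sw} or Proposition \ref{Cl}.

Suppose that $V(\fg)\neq\{0\}$. Then $X(\fg)$ is a subgroup of $T(\fg)$ of exponent dividing $p$. If $\dim V(\fg)\ge2$, then $k$ is not periodic, so $\Omega k$ has infinite order. If $\dim V(\fg)=1$, then some class in $H^2(\fg,k)$ vanishes nowhere on $\PP(V(\fg))$, so $\Omega^2k\simeq k$ by (F1). As $\Omega k$ is not even, it has order two. This determines $T(\fg)$ for non-exceptional $\fg$. The exceptional algebras are covered by Proposition \ref{Exc}. \qed

\begin{Remark}
Suppose that $\EE(2,\fg)\ne\emptyset$. By \cite{Be} and (F2), a module of constant Jordan type with exactly one non-projective block is endotrivial. Theorem A thus classifies these modules as well.
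\end{Remark}

\section{Line bundles and degree functions}

\subsection{Proof of Theorem B}
(1) By (F1), every hyperplane section of $\PP(V(\fg))$ has the form $Z(\zeta)$ with $\zeta\in H^2(\fg,k)$. It is connected by Theorem A and Lemma \ref{Two}.

(2) The spectrum of the stable module category of $U_0(\fg)$ is the scheme $\mathcal X:=\Proj H^\bullet(\fg,k)$, see \cite{FPe,BIKP}. Balmer's gluing theorem \cite{Ba} therefore provides an injective homomorphism
\[\Pic(\mathcal X)\otimes\ZZ[1/p]\longrightarrow T(\fg)\otimes\ZZ[1/p].\]
By Theorem A, the target is $\ZZ[1/p]$. Up to a Frobenius twist, $\mathcal X$ is related to $\PP(V(\fg))$ by a finite universal homeomorphism \cite{SFB}. Such morphisms induce isomorphisms on Picard groups after inverting $p$, see \cite[(1.4)]{Ke}. So $\Pic(\PP(V(\fg)))\otimes\ZZ[1/p]$ is a submodule of $\ZZ[1/p]$. It is non-zero, because $\cO(1)$ has infinite order.

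(3) Let $M$ have constant $j$-rank. The spaces $\im x_M^j$ form a subbundle $\mathcal I^j$ of the trivial bundle with fiber $M$ on $\PP(V(\fg))$. The degree function of \cite[\S4]{CF1} is given by
\[\mathsf{deg}^j_M(\fe)=-\deg\bigl(\det\mathcal I^j|_{\PP(\fe)}\bigr)\qquad(\fe\in\EE(2,\fg)).\]
If $\fg$ is not exceptional, then by (2) a positive power of $\det\mathcal I^j$ is isomorphic to some $\cO(n)$. So $\mathsf{deg}^j_M$ is constant. If $\fg$ is exceptional of the first kind, then $\EE(2,\fg)=\emptyset$.

Let $\fg$ be exceptional of the second kind. Then $\fg$ is the direct sum of $\fsl(2)$ and a nilpotent ideal. That ideal is spanned by $\ft(\fg)$ and the $p$-powers of one element, so it is abelian. Hence the two planes of $V(\bar\fg)$ lift to elements $\fe,\ff\in\EE(2,\fg)$. Proposition \ref{Exc} provides an even endotrivial module $N$ with $s_N(\fe)=0$ and $s_N(\ff)=2$. By Lemma \ref{LC}, the bundle $\cL_N$ has different degrees on $\PP(\fe)$ and $\PP(\ff)$. These degrees are determined by the rank of $\mathcal I^1$ and the degrees of $\mathcal I^1$ and $\mathcal I^{p-1}$. So at least one of $\mathsf{deg}^1_N$ and $\mathsf{deg}^{p-1}_N$ is not constant. \qed

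\end{document}
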